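\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\so{\mathfrak{so}}
\def\cZ{\mathcal Z}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\T{\mathrm T}
\def\bt{\boldsymbol\theta}
\def\ba{\mathbf a}
\def\fm{\mathfrak m}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{The cut locus and the Gaveau--Brockett problem\\ on free step-two Carnot groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.2cm}

{\bf Abstract.}
We determine the cut locus and the optimal synthesis of the free step-two Carnot group $N_{k,2}=\R^k\times\so(k)$ for every $k$. The squared Carnot--Carath\'eodory distance is smooth near $(x,t)$ if and only if the vectors $x,tx,\ldots,t^{k-2}x$ are linearly independent. The classical cut locus is the set $C_k$ of Rizzi and Serres, which proves their conjecture in all ranks. The cut time of each geodesic is the first zero of an explicit determinant, and the distance is obtained from an explicit system of at most $k$ equations, whose solution is unique outside $C_k$. Moreover, every local minimizer of the Gaveau--Brockett problem is a global one. The key step is a trace identity for polynomials in two variables, which rules out conjugate points before $C_k$ is reached.

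\section{Introduction}

Every step-two Carnot group is a quotient of a free one, $N_{k,2}$, and the distance on $N_{k,2}$ answers a basic isoperimetric question. Among the paths in $\R^k$ with given endpoints, whose projections on the coordinate planes sweep given signed areas, which is the shortest? This is the Gaveau--Brockett problem \cite{G77,B82}. The geodesics can be written down in any rank (cf.\ \cite{MPAM06}). The difficulty is to know when they cease to be shortest.

The case $k=2$ is the Heisenberg group, and for closed paths the distance is known for all $k$ (see \cite{B82,RS17}). On $N_{3,2}$, the classical cut locus was found by Myasnichenko \cite{My02} and again by Montanari and Morbidelli \cite{MM17}. The distance on $N_{3,2}$ was computed by Li \cite{Li}, and by Li and Zhang \cite{LZ}. In \cite{LZ} one also finds the cut locus and the optimal synthesis of all GM-groups, a class which includes the groups of corank two studied in \cite{BBG12}. However, $N_{k,2}$ is not a GM-group when $k\ge3$. The groups $N_{k,2}$ are singled out in \cite{LZ} as the most challenging case, and the description of their cut locus for $k\ge 4$ is recorded there as an open problem.

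Rizzi and Serres \cite{RS17} disproved the earlier conjectures on this problem. They exhibited a set $C_k$ of cut points, of codimension two, which is produced by the rotational symmetry, and they asked whether there are any others. Montanari and Morbidelli \cite{MM25} studied this conjecture for $k=4$. They showed that the Jacobian of the exponential map is a product of two factors, as in rank three \cite{My02}, and that one of them detects $C_4$. Whether the other factor can vanish first was left open. In another direction, Li and Zhang \cite{LZ2} announced a minimax formula for the distance on arbitrary step-two groups. It characterizes the smooth points by the uniqueness and nondegeneracy of an optimal critical point, but does not say at which points of $N_{k,2}$ these conditions hold.

In this paper we prove the Rizzi--Serres conjecture for all $k$. We find the singular set of the squared distance (Theorem \ref{T1}), the cut time of every geodesic (Theorem \ref{T2}), and the distance from the identity to every point (Theorems \ref{T3} and \ref{T4}).

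Let us describe the method. The complexified second variation splits into two parts. The first part can degenerate only because of a symmetry, hence only on $C_k$. So we must show that the second part is nonnegative as long as the first one is positive. After a discretization, the two parts become the restrictions of a single quadratic form to the symmetric and to the antisymmetric polynomials in two variables. From a null vector of the antisymmetric part, we build operators on the symmetric polynomials which are self-adjoint for that form. Their squares must therefore have nonnegative trace. But these traces can be computed exactly, and their sum is negative. Once conjugate points are excluded, we conclude by the covering argument known as Hadamard's technique (cf.\ \cite[Chapter 13]{ABB20}).

The paper is arranged as follows. Section \ref{S2} contains the notation and the statements. The main results are proved in Section \ref{S3}, assuming one proposition on the second variation. Section \ref{S4} is purely algebraic and contains the trace argument. The remaining proposition is deduced from it in Section \ref{S5}.

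\section{Preliminaries and main results}\label{S2}

\subsection{The free step-two Carnot group}

Let $\so(k)$ be the space of real skew-symmetric $k\times k$ matrices, with the inner product $t\cdot\tau=\frac12\tr(t^\T\tau)$. Thus $\tau\cdot(x'x^\T-xx'^\T)=\langle\tau x,x'\rangle$. The group $N_{k,2}$ is $\R^k\times\so(k)$ with the law
\[
(x,t)\cdot(x',t')=\Big(x+x',\ t+t'+\frac12(x'x^\T-xx'^\T)\Big),
\]
and $o=(0,0)$ is its identity. A horizontal curve $\gamma=(x(\cdot),t(\cdot))$ starting from $o$ is given by a path $x\in H^1([0,1],\R^k)$ with $x(0)=0$, through
\begin{equation}\label{hor}
t(s)=\frac12\int_0^s(\dot xx^\T-x\dot x^\T),\qquad\text{that is,}\qquad
S(s):=\int_0^s\dot xx^\T=t(s)+\frac12x(s)x(s)^\T .
\end{equation}
Its energy is $\int_0^1|\dot x|^2$. The least energy of a horizontal curve from $o$ to $g$ is $d(g)^2$, the squared Carnot--Carath\'eodory distance. It is attained, and the minimizers are called \emph{shortest geodesics}. The group $\mathrm O(k)$ acts by the isometries $R(x,t)=(Rx,RtR^\T)$.

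For a subspace $W\subseteq\R^k$, let $N(W)$ be the subgroup of all $(x,t)$ such that $x\in W$ and $t$ vanishes on $W^\perp$. It is a copy of $N_{r,2}$, $r=\dim W$, with the convention $N_{1,2}=\R$. The orthogonal projection onto $W$ strictly decreases the energy of a path which leaves $W$. Hence \emph{all shortest geodesics from $o$ to a point of $N(W)$ lie in $N(W)$}.

\subsection{Geodesics and cut loci}

For a covector $\lambda=(\zeta,\theta)\in\R^k\times\so(k)$, the \emph{normal geodesic} $\gamma_\lambda(s)$, $s\ge0$, is the horizontal curve with
\begin{equation}\label{geo}
\dot x(s)=e^{2s\theta}\zeta=\zeta+2\theta x(s).
\end{equation}
We put $\Exp\lambda=\gamma_\lambda(1)$; this is $\exp(\zeta,2\theta)$ in the notation of \cite{LZ}. The map $\Exp$ is real analytic, commutes with $\mathrm O(k)$, and satisfies $\Exp(s\lambda)=\gamma_\lambda(s)$. Every shortest geodesic from $o$ is of the form $\gamma_\lambda|_{[0,1]}$. The geodesic $\gamma_\lambda$ is \emph{abnormal} if and only if $\sigma\dot x\equiv0$ for some $\sigma\in\so(k)\setminus\{0\}$ (see \cite[\S~2.2]{LZ} for these facts). We call $s>0$ a \emph{conjugate time} if $\Exp$ is singular at $s\lambda$.

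When $|\zeta|=1$, the \emph{cut time} $h_{\rm cut}$ of $\gamma_\lambda$ is the supremum of the times $s$ up to which $\gamma_\lambda$ is shortest. The \emph{classical cut locus} $\mathrm{Cut}^{\rm CL}_o$ consists of the points $\gamma_\lambda(h_{\rm cut})$ with $h_{\rm cut}<+\infty$. Let $\cS$ be the set of points near which $d^2$ is $C^\infty$. The \emph{cut locus} is $\mathrm{Cut}_o:=\cS^c$. By \cite[\S~11.1]{ABB20},
\begin{equation}\label{smooth}
\begin{split}
\cS=\{g;\ &\text{there is a unique shortest geodesic from $o$ to $g$, it is not}\\
&\text{abnormal, and $\Exp$ is not singular at its covector}\},
\end{split}
\end{equation}
and on $\cS$ this covector is a smooth function of $g$.

\subsection{Cyclic pairs and the Rizzi--Serres set}

Points and covectors are both pairs $(v,A)\in\R^k\times\so(k)$. For such a pair, set
\[
K(v,A):=\mathrm{span}\{v,Av,A^2v,\ldots\}.
\]
This space and its orthogonal complement are invariant under $A$. The pair is \emph{cyclic} if $K(v,A)=\R^k$. We write $\cZ$ for the open set of cyclic pairs. By \eqref{geo}, the path $x(\cdot)$ of $\gamma_\lambda$ spans $K(\lambda)$ on every time interval $[0,s]$, $s>0$. So $\gamma_\lambda$ is a geodesic of $N(K(\lambda))$ whose covector is cyclic in that group, and it is abnormal in $N_{k,2}$ if and only if $\dim K(\lambda)\le k-2$.

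Rizzi and Serres define $C_k$ as the set of points $g=(x,t)$ fixed by some $R\in\mathrm O(k)\setminus\{I\}$ which is the identity on $\ker t$. Such an $R$ is also the identity on $K(g)$. Conversely, let $\Xi_g\in\so(k)$ be equal to $0$ on $K(g)$ and to $t$ on $K(g)^\perp$. Then $e^{\varepsilon\Xi_g}$ fixes $g$ and is the identity on $\ker t$. Therefore
\begin{equation}\label{Ck}
C_k=\{g=(x,t);\ t\text{ does not vanish on }K(g)^\perp\}.
\end{equation}
Part (c) of the next lemma is the observation behind the inclusion $C_k\subseteq\mathrm{Cut}^{\rm CL}_o$ in \cite{RS17}.

\begin{lemma}\label{L1}
Let $g=(x,t)=\Exp\lambda$. Then $K(g)\subseteq K(\lambda)$, and:
\begin{enumerate}
\item[\rm(a)] the matrix $S=t+\frac12xx^\T$ has rank $\dim K(\lambda)$;
\item[\rm(b)] $g\in C_k$ if and only if $K(g)\ne K(\lambda)$;
\item[\rm(c)] if $g\in C_k$, the rotations $e^{\varepsilon\Xi_g}$ fix $g$ and move $\gamma_\lambda$, and $\Exp$ is singular at $\lambda$.
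\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion holds because $g\in N(K(\lambda))$. Let $Z=\{w\in\R^k;\ w\perp x,\ tw=0\}$. Clearly $K(\lambda)^\perp\subseteq Z$. Also $Z=\ker S^\T$, since $w^\T Sw=\frac12\langle w,x\rangle^2$. By \eqref{geo} we have $\int_0^1\dot x\dot x^\T=x\zeta^\T-2S\theta$. Hence $\int_0^1\langle w,\dot x\rangle^2=0$ for $w\in Z$, and so $Z=K(\lambda)^\perp$. This gives (a). By \eqref{Ck}, $g\notin C_k$ if and only if $K(g)^\perp\subseteq Z$, which gives (b).

Let $g\in C_k$ and $\Xi=\Xi_g$. This nonzero skew-symmetric matrix has its range in $K(\lambda)$, so it does not vanish on $K(\lambda)$. Thus the rotations move $\gamma_\lambda$. The derivative of $e^{\varepsilon\Xi}\lambda$ at $\varepsilon=0$ is $(\Xi\zeta,[\Xi,\theta])$. It is nonzero, for otherwise $\Xi$ would annihilate every $\theta^j\zeta$, and it lies in the kernel of $d\Exp$.
\end{proof}

\subsection{Spectral data of a geodesic}

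Let $\zeta\neq0$ and $r=\dim K(\lambda)$. On $K(\lambda)\otimes\C$ the matrix $\theta$ has simple eigenvalues $i\theta_1,\ldots,i\theta_r$. We can choose orthonormal eigenvectors $e_1,\ldots,e_r$ such that
\begin{equation}\label{data}
\dot x(s)=\sum_{p=1}^ra_p\,e^{i\theta_p(2s-1)}e_p,\qquad a_p>0 .
\end{equation}
The \emph{spectral data} $(\bt,\ba)=((\theta_p),(a_p))$ of $\lambda$ belong to the $r$-dimensional set
\[
\mathcal P_r:=\{(\bt,\ba);\ \theta_1>\cdots>\theta_r,\ \ \theta_{r+1-p}=-\theta_p,\ \ a_{r+1-p}=a_p>0\}.
\]
Each element of $\mathcal P_r$ comes from a cyclic covector of $N_{r,2}$, which is unique up to $\mathrm O(r)$. The data of $s\lambda$ are $(s\bt,s\ba)$. Introduce the symmetric entire function
\[
\Lambda(\alpha,\beta):=\frac{\beta\cos\beta\,\sin\alpha-\alpha\cos\alpha\,\sin\beta}{\alpha\beta(\alpha-\beta)},
\]
and define a vector $v\in\R^r$, a real symmetric $r\times r$ matrix $M$ and a determinant by
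\begin{equation}\label{vM}
v_p:=a_p\frac{\sin\theta_p}{\theta_p},\qquad M_{pq}:=a_pa_q\Lambda(\theta_p,\theta_q),\qquad
\Delta(\bt,\ba):=\det(v,Mv,\ldots,M^{r-1}v).
\end{equation}
Integrating \eqref{data}, we find that in the basis $(e_p)$ the vector $x(1)$ is $v$, and that
\[
S(1)_{pq}=\frac{ia_pa_q}{2\theta_q}\Big[\frac{\sin(\theta_p-\theta_q)}{\theta_p-\theta_q}-e^{i\theta_q}\frac{\sin\theta_p}{\theta_p}\Big]=\frac12v_pv_q+\frac i2M_{pq}
\]
(singularities are removable throughout). So $t(1)$ has the matrix $\frac i2M$. Since $\Delta$ is homogeneous in $\ba$, Lemma \ref{L1} (b) shows that for $s>0$,
\begin{equation}\label{hit}
\gamma_\lambda(s)\in C_k\quad\Longleftrightarrow\quad\Delta(s\bt,\ba)=0 .
\end{equation}

\subsection{Main results}

Throughout, $k\ge2$ is arbitrary.

\begin{theorem}\label{T1}
On $N_{k,2}$ we have $\mathrm{Cut}^{\rm CL}_o=C_k$ and
\[
\mathrm{Cut}_o=\{(x,t);\ x,\ tx,\ \ldots,\ t^{k-2}x\text{ are linearly dependent}\}.
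\]
Outside $\mathrm{Cut}_o$, the function $d^2$ is real analytic. A point is joined to $o$ by a unique shortest geodesic if and only if it does not belong to $C_k$.
\end{theorem}

The second result is the optimal synthesis.

\begin{theorem}\label{T2}
Let $\lambda=(\zeta,\theta)$, $|\zeta|=1$, have spectral data $(\bt,\ba)\in\mathcal P_r$. The cut time of $\gamma_\lambda$ is
\[
h_{\rm cut}=\inf\{s>0;\ \gamma_\lambda(s)\in C_k\}=\inf\{s>0;\ \Delta(s\bt,\ba)=0\}.
\]
It is finite if and only if $r\ge2$. If $\gamma_\lambda$ is not abnormal, $h_{\rm cut}$ is also its first conjugate time.
\end{theorem}

\begin{corollary}\label{C1}
Suppose that a horizontal curve minimizes the energy locally, for the $H^1$ topology, among the horizontal curves with the same endpoints. Then it is a shortest geodesic.
\end{corollary}

We turn to the distance. Set
\[
\Omega_r:=\{(\bt,\ba)\in\mathcal P_r;\ \Delta(s\bt,\ba)\ne0\text{ for all }0<s<1\}.
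\]

\begin{theorem}\label{T3}
Let $g=(x,t)\ne o$, and let $r$ be the rank of $t+\frac12xx^\T$. With $v$ and $M$ as in \eqref{vM}, the identity between polynomials in $z$
\begin{equation}\label{system}
\det\Big(z-t-\frac12xx^\T\Big)=z^{k-r}\det\Big(z-\frac i2M-\frac12vv^\T\Big)
\end{equation}
has a solution $(\bt,\ba)\in\Omega_r$. This solution is unique if $g\notin C_k$. For every solution in $\Omega_r$,
\[
d(g)^2=a_1^2+\cdots+a_r^2 .
\]
The shortest geodesics from $o$ to $g$ are, up to $\mathrm O(k)$, exactly the geodesics with these spectral data.
\end{theorem}

The distance can also be read from the reference function of \cite{Li,LZ}. Let $\mathcal V$ be the set of $\tau\in\so(k)$ whose eigenvalues $i\tau_1,\ldots,i\tau_k$ avoid $i\pi\Z\setminus\{0\}$. For $\tau\in\mathcal V$, put $U(\tau)=i\tau$ and
\[
\phi(g;\tau):=\langle U(\tau)\cot U(\tau)\,x,x\rangle+4\,t\cdot\tau,\qquad
\iota(\tau):=\sum_{p=1}^k\Big\lfloor\frac{|\tau_p|}{\pi}\Big\rfloor .
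\]
The set $\mathcal W:=\Exp(\R^k\times\mathcal V^c)$ has measure zero. On a GM-group, the distance at a generic point is given by a maximum point of $\phi(g;\cdot)$ in the region $\iota=0$. On $N_{k,2}$ this rule takes the following form.

\begin{theorem}\label{T4}
Let $g\in\cZ\setminus\mathcal W$. The function $\phi(g;\cdot)$ has exactly one critical point $\theta\in\mathcal V$ at which its Hessian has $\iota(\theta)$ positive eigenvalues, and
\[
d(g)^2=\phi(g;\theta)=\Big|\frac{U(\theta)}{\sin U(\theta)}\,x\Big|^2 .
\]
\end{theorem}

\begin{remark}
{\rm (1) For $r=2$, the determinant $\Delta(s\bt,\ba)$ first vanishes when $s\theta_1=\pi$. For $r=3$, the geodesic is in $C_k$ exactly when $tx=0$. With $\alpha=s\theta_1$, this reads
\[
a_1^2(\alpha-\sin\alpha\cos\alpha)\sin\alpha+a_2^2\,\alpha(\sin\alpha-\alpha\cos\alpha)=0,
\]
which is the equation for the cut time found in \cite{My02,MM17}.

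(2) We do not claim that the solution in Theorem \ref{T3} is unique when $g\in C_k$.}
\end{remark}

\section{Proof of main results}\label{S3}

The results of this section will be applied to the subgroups $N(W)$ as well. They are trivial when $\dim W=1$.

\subsection{The second variation}

Fix $\lambda=(\zeta,\theta)$, and let $x(\cdot)$ be the path of $\gamma_\lambda$. For $y\in H^1_0([0,1],\R^k)$, set
\[
\mathsf Ay:=\int_0^1(\dot xy^\T-y\dot x^\T),\qquad E_\lambda:=\ker\mathsf A,\qquad
Q_\lambda(y):=\int_0^1\big(|\dot y|^2-2\langle\theta y,\dot y\rangle\big).
\]
Here $\mathsf A$ is the differential of the map $x(\cdot)\mapsto t(1)$, and $Q_\lambda$ is the quadratic part of the Lagrangian $\int|\dot x|^2-4\,\theta\cdot t(1)$. We use the same letter for a quadratic form and its polarization. For $\sigma\in\so(k)$,
\begin{equation}\label{polar}
\sigma\cdot\mathsf Ay=-\int_0^1\langle\sigma\dot x,y\rangle,\qquad
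Q_\lambda(y,y')=-\int_0^1\langle\ddot y-2\theta\dot y,y'\rangle,
\end{equation}
the second formula being understood in the weak sense. In particular, $\mathsf A$ is onto $\so(k)$ when $\gamma_\lambda$ is not abnormal.

Extend $Q_\lambda$ to a Hermitian form on $H^1_0([0,1],\C^k)$, and let $(e_p)$ be an orthonormal basis with $\theta e_p=i\theta_pe_p$. Writing $\Z^*=\Z\setminus\{0\}$, we have
\begin{equation}\label{diag}
Q_\lambda(y)=\sum_{p=1}^k\sum_{j\in\Z^*}\Big(1-\frac{\theta_p}{j\pi}\Big)|c_{pj}|^2
\qquad\text{if}\quad\dot y(s)=\sum_{p,j}c_{pj}\,e^{2\pi ijs}e_p .
\end{equation}
Below, ``$Q_\lambda>0$'' means that $Q_\lambda(y)>0$ for all nonzero $y\in E_\lambda$, and similarly for ``$Q_\lambda\ge0$''.

\begin{lemma}\label{L2}
Assume that $\gamma_\lambda$ is not abnormal.
\begin{enumerate}
\item[\rm(a)] If $Q_\lambda\ge0$, then $Q_{s\lambda}>0$ for all $0<s<1$.
\item[\rm(b)] If $Q_\lambda>0$, then $\Exp$ is not singular at $\lambda$, and $\Exp\lambda\notin C_k$.
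\item[\rm(c)] If $\|\theta\|<\pi$, then $Q_\lambda>0$. If $Q_\lambda\ge0$, then $\|\theta\|\le k^2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in E_{s\lambda}$ with $Q_{s\lambda}(y)\le0$. Put $\tilde y(\rho)=y(\rho/s)$ on $[0,s]$ and $\tilde y=0$ on $[s,1]$. Then $\tilde y\in E_\lambda$ and $Q_\lambda(\tilde y)=s^{-1}Q_{s\lambda}(y)\le0$. So $\tilde y$ is $Q_\lambda$-orthogonal to $E_\lambda$. By \eqref{polar}, it solves $\ddot{\tilde y}-2\theta\dot{\tilde y}=\sigma\dot x$ for some $\sigma\in\so(k)$. It is therefore analytic, hence zero.

(b) Let $(\zeta',\theta')$ be in the kernel of $d\Exp$ at $\lambda$. The corresponding variation $y$ of $x(\cdot)$ belongs to $E_\lambda$, and satisfies $\ddot y-2\theta\dot y=2\theta'\dot x$ and $\dot y(0)=\zeta'$. By \eqref{polar}, $Q_\lambda(y)=2\,\theta'\cdot\mathsf Ay=0$. Thus $y=0$, so $\zeta'=0$ and $\theta'\dot x\equiv0$, which forces $\theta'=0$. The last assertion follows from Lemma \ref{L1} (c).

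(c) The first claim is clear from \eqref{diag}. If $Q_\lambda\ge0$, the index of $Q_\lambda$ on $H^1_0([0,1],\R^k)$ is at most $\operatorname{codim}E_\lambda=k(k-1)/2$. By \eqref{diag}, this index is at least $\|\theta\|/\pi-1$.
\end{proof}

Define
\[
\cD:=\{\lambda;\ \gamma_\lambda(s)\in\cZ\text{ for all }0<s\le1\}.
\]
By Lemma \ref{L1}, $\cD\subseteq\cZ$. By Lemma \ref{L1} (b) and Lemma \ref{L2}, for $\lambda\in\cZ$,
\begin{equation}\label{easy}
Q_\lambda\ge0\ \Longrightarrow\ \gamma_\lambda(s)\in\cZ\text{ for }0<s<1,\qquad\quad
Q_\lambda>0\ \Longrightarrow\ \lambda\in\cD .
\end{equation}
The heart of the paper is the following converse, proved in Sections \ref{S4} and \ref{S5}.

\begin{proposition}\label{KEY}
If $\lambda\in\cD$, then $Q_\lambda\ge0$.
\end{proposition}

\subsection{The exponential map on $\cD$}

\begin{proposition}\label{P2}
The set $\cD$ is open and equals $\{\lambda\in\cZ;\ Q_\lambda>0\}$. The map $\Exp$ is a real analytic diffeomorphism from $\cD$ onto $\cZ$.
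\end{proposition}

\begin{proof}
By \eqref{easy} and Lemma \ref{L2} (c), $\cD$ contains all cyclic covectors with $\|\theta\|<\pi$. Let $\lambda\in\cD$ and choose $s_0\in(0,1)$ with $s_0\|\theta\|<\pi$. If $\lambda'$ is close to $\lambda$, then $s_0\lambda'\in\cD$, and $\gamma_{\lambda'}(s)\in\cZ$ for $s_0\le s\le1$ by compactness. So $\cD$ is open. In particular $(1+\varepsilon)\lambda\in\cD$ for some $\varepsilon>0$, and Proposition \ref{KEY} with Lemma \ref{L2} (a) gives $Q_\lambda>0$. This proves the first assertion. By Lemma \ref{L2} (b), $\Exp:\cD\to\cZ$ is a local diffeomorphism.

We show that it is proper. Let $\lambda_n=(\zeta_n,\theta_n)\in\cD$ with $\Exp\lambda_n=(x_n,t_n)\to g\in\cZ$. By Lemma \ref{L2} (c), $(\theta_n)$ is bounded. By \eqref{geo},
\[
|\zeta_n|^2=\langle\zeta_n,x_n\rangle+4\,\theta_n\cdot t_n,
\]
so $(\zeta_n)$ is bounded too. Let $\lambda$ be a limit of a subsequence. Then $\Exp\lambda=g$, so $\lambda\in\cZ$. The map $\mathsf A$ is onto at $\lambda$, so the orthogonal projections onto $E_{\lambda_n}$ converge to the one onto $E_\lambda$. Hence $Q_\lambda\ge0$, and \eqref{easy} yields $\lambda\in\cD$.

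Now apply the Gram--Schmidt process to $v,Av,\ldots,A^{k-1}v$, where $(v,A)\in\cZ$. In the resulting orthonormal basis, $v=(b_1,0,\ldots,0)$, and $A$ is tridiagonal with subdiagonal entries $b_2,\ldots,b_k$. All $b_j$ are positive. This identifies $\cZ$ with $\mathrm O(k)\times(0,+\infty)^k$, the group acting on the first factor. So $\Exp$ induces a proper local diffeomorphism
\[
\cD/\mathrm O(k)\longrightarrow\cZ/\mathrm O(k)=(0,+\infty)^k .
\]
Its source is a subset of $(0,+\infty)^k$. It is stable under $b\mapsto sb$ for $0<s\le1$, and it contains the convex set $\{b_2,\ldots,b_k<\pi/2\}$. Hence it is connected. The induced map is thus a connected covering of a simply connected space, so it is bijective. As $\mathrm O(k)$ acts freely, $\Exp:\cD\to\cZ$ is bijective.
\end{proof}

\begin{proposition}\label{P3}
Each $g\in\cZ$ is joined to $o$ by a unique shortest geodesic, whose covector is the preimage of $g$ in $\cD$. For $\lambda\in\cZ$, the following properties are equivalent:
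\begin{enumerate}
\item[\rm(i)] $\gamma_\lambda|_{[0,1]}$ is shortest;
\item[\rm(ii)] $Q_\lambda\ge0$;
\item[\rm(iii)] $\gamma_\lambda(s)\in\cZ$ for all $0<s<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\mathsf A$ is onto, (i) $\Rightarrow$ (ii) is the second order necessary condition for a constrained minimum. The implication (ii) $\Rightarrow$ (iii) is in \eqref{easy}. If $\gamma_\lambda$ is a shortest geodesic to $g\in\cZ$, then $\lambda\in\cZ$ by Lemma \ref{L1}, and so $\lambda\in\cD$. Since a shortest geodesic exists, the first assertion follows from Proposition \ref{P2}. Finally, assume (iii). Then $s\lambda\in\cD$ for $0<s<1$, so $d(\gamma_\lambda(s))=s|\zeta|$. Letting $s\to1$ gives (i).
\end{proof}

We also need the case of a hyperplane. Suppose that $W=K(\lambda)$ has dimension $k-1$, and let $w$ be a unit vector orthogonal to $W$. Then $\theta w=0$. If $y=y'+\eta w\in E_\lambda$, where $y'$ takes values in $W$, then $y'$ satisfies the constraint of $N(W)$ and $Q_\lambda(y)=Q_\lambda(y')+\int\dot\eta^2$. Together with Proposition \ref{P2}, applied in $N(K(\lambda))$, this shows:
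\begin{equation}\label{hyper}
\text{if $\dim K(\lambda)\ge k-1$ and $\gamma_\lambda(s)\notin C_k$ for $0<s\le1$, then $Q_\lambda>0$.}
\end{equation}

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

Let $W=K(\lambda)$. The geodesic $\gamma_\lambda$ is shortest in $N_{k,2}$ exactly as long as it is shortest in $N(W)$, where its covector is cyclic. By Lemma \ref{L1} (b), $\gamma_\lambda(s)$ is cyclic in $N(W)$ if and only if $\gamma_\lambda(s)\notin C_k$. So the formulas for $h_{\rm cut}$ follow from Proposition \ref{P3} and \eqref{hit}.

If $r=1$, the geodesic is a straight line and $h_{\rm cut}=+\infty$. If $r\ge2$, then $\theta_1>0$, and Lemma \ref{L2} (c) gives $\pi\le h_{\rm cut}\,\theta_1\le r^2\pi$. In this case the infimum is attained, by \eqref{hit}, so $\gamma_\lambda(h_{\rm cut})\in C_k$. Thus $h_{\rm cut}$ is a conjugate time, by Lemma \ref{L1} (c). If $r\ge k-1$, there is no earlier one, by \eqref{hyper} and Lemma \ref{L2} (b). This proves Theorem \ref{T2}.

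For Corollary \ref{C1}, we may assume that the curve starts from $o$ and is not constant. Let $W$ be the span of its path $x(\cdot)$. The curve is a local minimizer in $N(W)$. There the map $\mathsf A$ is onto, by the first formula in \eqref{polar}, which holds for any path. By the Lagrange multiplier rule, the curve is $\gamma_\lambda$ for a covector $\lambda$ of $N(W)$, necessarily cyclic, and $Q_\lambda\ge0$. Proposition \ref{P3} shows that it is shortest. \qed

\subsection{Proof of Theorem \ref{T1}}

We have just seen that every cut point lies in $C_k$. Conversely, let $g\in C_k$ and take a shortest geodesic from $o$ to $g$. By Theorem \ref{T2} it is not shortest beyond $g$, so $g\in\mathrm{Cut}^{\rm CL}_o$. By Lemma \ref{L1} (c), it is not the only shortest geodesic to $g$. In particular $g\notin\cS$.

Next let $g\notin C_k$, and put $W=K(g)$. The case $g=o$ is trivial, so assume that $W\neq\{0\}$. By \eqref{Ck}, $g$ is a cyclic point of $N(W)$. Proposition \ref{P3} gives a unique shortest geodesic $\gamma_\lambda$ from $o$ to $g$. It satisfies $K(\lambda)=W$ and does not meet $C_k$. If $\dim W\le k-2$, it is abnormal, so $g\notin\cS$. If $\dim W\ge k-1$, it is not abnormal, and $\Exp$ is not singular at $\lambda$, by \eqref{hyper} and Lemma \ref{L2} (b). So $g\in\cS$, by \eqref{smooth}.

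A point of $C_k$ has $\dim K(g)\le k-2$, because a skew-symmetric map of a line is zero. Therefore $\cS=\{g;\ \dim K(g)\ge k-1\}$, which is the stated description of $\mathrm{Cut}_o$. On $\cS$, the covector $(\zeta,\theta)$ of the shortest geodesic is a smooth local inverse of the analytic map $\Exp$. Hence it is analytic, and so is $d^2=|\zeta|^2$. \qed

\subsection{Proof of Theorem \ref{T3}}

The left side of \eqref{system} equals
\[
\det(z-t)-\frac12\det(z-t)\;x^\T(z-t)^{-1}x .
\]
As $t$ is skew-symmetric, the first term has the parity of $k$ as a function of $z$, and the second has the opposite parity. So this polynomial determines both terms. It therefore determines the eigenvalues of $t$, with their multiplicities, and the norms of the components of $x$ in the eigenspaces. By the real normal form of $t$, it determines the $\mathrm O(k)$-orbit of $g$.

In view of \eqref{vM} and the computation following it, \eqref{system} thus says that a geodesic with spectral data $(\bt,\ba)$ ends, at time $1$, in the orbit of $g$. By Theorem \ref{T2}, this geodesic is shortest on $[0,1]$ if and only if $(\bt,\ba)\in\Omega_r$. Its energy is $\sum a_p^2$. By Lemma \ref{L1} (a), the data of any shortest geodesic to $g$ belong to $\mathcal P_r$ for the value of $r$ in the statement. This gives the existence of a solution, the formula for $d(g)^2$ and the last assertion. The uniqueness for $g\notin C_k$ follows from Theorem \ref{T1}. \qed

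\subsection{Proof of Theorem \ref{T4}}

Write $g=(x,t)$. For $\tau\in\mathcal V$, there is a unique path $\xi_\tau$ from $0$ to $x$ with $\ddot\xi_\tau=2\tau\dot\xi_\tau$. Its initial velocity is $\frac{U(\tau)}{\sin U(\tau)}e^{-\tau}x$. Let $t[\xi]$ be the value at $s=1$ of \eqref{hor} for a path $\xi$. Then $\xi_\tau$ is the critical point of
\[
\xi\longmapsto\int_0^1|\dot\xi|^2+4\,\tau\cdot(t-t[\xi])
\]
among the paths from $0$ to $x$. The critical value is $\langle\dot\xi_\tau(0),x\rangle+4\,t\cdot\tau=\phi(g;\tau)$. Hence $\nabla_\tau\phi=4(t-t[\xi_\tau])$. Since $g\notin\mathcal W$, the critical points $\theta$ of $\phi(g;\cdot)$ correspond exactly to the covectors $\lambda=(\zeta,\theta)$ with $\Exp\lambda=g$ (cf.\ \cite{Li}), and $\phi(g;\theta)=|\zeta|^2$. All these covectors are cyclic.

Fix one of them. Let $y_\sigma$ be the derivative of $\xi_\tau$ at $\theta$ in the direction $\sigma$. By \eqref{polar}, $Q_\lambda(y_\sigma,y)=2\,\sigma\cdot\mathsf Ay$ for all $y$. So $\sigma\mapsto y_\sigma$ is an isomorphism onto the $Q_\lambda$-orthogonal complement $E'$ of $E_\lambda$ in $H^1_0([0,1],\R^k)$, and
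\[
\mathrm{Hess}_\theta\,\phi\,(\sigma,\sigma)=-4\,\sigma\cdot\mathsf Ay_\sigma=-2Q_\lambda(y_\sigma).
\]
By \eqref{diag}, $Q_\lambda$ is nondegenerate on $H^1_0([0,1],\R^k)$, with index $\iota(\theta)$. If $Q_\lambda>0$ on $E_\lambda$, then this space is $E_\lambda\oplus E'$, so $Q_\lambda$ has index $\iota(\theta)$ on $E'$. Conversely, if $E'$ contains a negative subspace of dimension $\iota(\theta)$, then $Q_\lambda$ is positive on the orthogonal complement of that subspace, which contains $E_\lambda$. So the Hessian has $\iota(\theta)$ positive eigenvalues if and only if $Q_\lambda>0$, that is, $\lambda\in\cD$. Propositions \ref{P2} and \ref{P3} complete the proof. \qed

\section{A positivity theorem for polynomials in two variables}\label{S4}

Let $P_l$ be the space of real polynomials in one variable of degree at most $l$. Fix $m\ge2$ and put $V=P_{m-1}$. We regard elements of $V\otimes V$ as polynomials $X(z,w)$. Let $V^+$ and $V^-$ be the subspaces of symmetric and of antisymmetric ones. For linear functionals $\nu,\mu$ on $P_{2m-1}$, define the symmetric bilinear form
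\[
B_{\nu,\mu}(X,Y):=(\nu\otimes\mu)\big[(z-w)\,X(z,w)\,Y(z,w)\big],\qquad X,Y\in V\otimes V,
\]
where $\nu$ acts in $z$ and $\mu$ in $w$. We shall use the particular functionals
\begin{equation}\label{nu}
\nu_0[f]:=\int_\R\frac{f(z)\,dz}{(1+z^2)^{m+1}}\quad(f\in P_{2m}),\qquad
\nu_1[f]:=\nu_0[zf]\quad(f\in P_{2m-1}).
\end{equation}

\begin{theorem}\label{ALG}
Let $\mu$ be any linear functional on $P_{2m-1}$. If $B_{\nu_1,\mu}$ is nonnegative on $V^+$, then it is nonnegative on $V^-$.
\end{theorem}

Definite forms built from Hankel data also occur in the study of hyperbolic secant varieties \cite{KS,AKP}, but no result of that theory is needed here. The inequality that we exploit, $\tr T^2\ge0$ for self-adjoint $T$, is the infinitesimal form of the classical concavity of $\log\det$ on positive matrices.

\subsection{Two trace formulas}

Multiplication by $z-w$ is an isomorphism $L$ from $V^+$ onto the antisymmetric elements of $P_m\otimes P_m$. So for each linear map $G:V\to P_m$ we can define $T_G:V^+\to V^+$ by
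\[
(z-w)\,T_GY=(G\otimes1-1\otimes G)\,Y .
\]
We write $\partial$ for differentiation.

\begin{lemma}\label{L3}
The trace of $T_G$ on $V^+$ equals the trace of $\partial G$ on $V$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $G$ sends $z^j$ to $z^i$ and annihilates the other monomials. Both operators shift the degree by $i-j-1$, so both traces vanish unless $i=j+1$. In that case $\tr\partial G=j+1$. Take the basis of $V^+$ formed by the monomial symmetric polynomials. Those in which the exponent $j$ does not occur are annihilated by $T_G$. The others are $Y_l=z^jw^l+z^lw^j$ for $l\ne j$, and $Y_j=z^jw^j$. For all $l$,
\[
T_GY_l=\frac{z^{j+1}w^l-z^lw^{j+1}}{z-w}.
\]
The coefficient of $z^jw^l$ here is $1$ if $l\le j$ and $0$ if $l>j$. Hence $\tr T_G=j+1$.
\end{proof}

\begin{lemma}\label{L4}
Let $\nu$ be a linear functional on $P_{2m-1}$, let $X\in V^-$, and put $F=(z-w)X$. Define $G:V\to P_m$ by $(Gf)(z)=\nu_w[F(z,w)f(w)]$, where the subscript indicates the variable in which $\nu$ acts. Then
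\[
\tr\,(T_G^2)=-(\nu\otimes\nu)\big[\partial_z\big((z-w)X^2\big)\big].
\]
\end{lemma}

\begin{proof}
Define $b:P_m\to V$ by $(bf)(z)=\nu_w[X(z,w)f(w)]$. For $H:V\to P_m$, write $[H,b]=Hb-bH$, which again maps $V$ to $P_m$. If $Z$ denotes multiplication by $z$, then $G=[Z,b]$, and $T_Z$ is the identity.

The operator $b\otimes1+1\otimes b$ preserves both $V^+$ and $L(V^+)$. Let $\beta$ be its restriction to $V^+$, and let $\beta'=L^{-1}(b\otimes1+1\otimes b)L$. On $V^+$ we have
\[
(H\otimes1-1\otimes H)(b\otimes1+1\otimes b)-(b\otimes1+1\otimes b)(H\otimes1-1\otimes H)=[H,b]\otimes1-1\otimes[H,b],
\]
that is, $T_{[H,b]}=T_H\beta-\beta'T_H$. Taking $H=Z$ gives $T_G=\beta-\beta'$. Taking $H=G$ and using Lemma \ref{L3}, we obtain
\[
\tr\,(T_G^2)=\tr\big(T_G(\beta-\beta')\big)=\tr T_{[G,b]}=\tr(\partial Gb)-\tr(\partial bG).
\]
An operator on $V$ of the form $f\mapsto\nu_w[\kappa(z,w)f(w)]$, with $\kappa\in V\otimes P_m$, has trace $\nu_w[\kappa(w,w)]$. The kernels $\kappa$ of $\partial Gb$ and $\partial bG$ are, respectively,
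\[
\nu_u[\partial_zF(z,u)\,X(u,w)]\qquad\text{and}\qquad\nu_u[\partial_zX(z,u)\,F(u,w)].
\]
As $X$ is antisymmetric and $F$ is symmetric, their traces are $-(\nu\otimes\nu)[X\partial_zF]$ and $(\nu\otimes\nu)[F\partial_zX]$. The difference is $-(\nu\otimes\nu)[\partial_z(FX)]$.
\end{proof}

\subsection{An inequality for null vectors}

Set $\mathcal L:=(1+z^2)\partial_z-(2m-1)z$. This operator preserves $P_{2m-1}$.

\begin{lemma}\label{L5}
Let $\nu,\mu$ be linear functionals on $P_{2m-1}$ such that $B=B_{\nu,\mu}$ is positive definite on $V^+$. Suppose that $X\in V^-$ satisfies $B(X,X')=0$ for all $X'\in V^-$. Then
\[
(\nu\otimes\nu)\big[\mathcal L\big((z-w)X^2\big)\big]\le0 .
\]
\end{lemma}

\begin{proof}
Let $F$ and $G$ be as in Lemma \ref{L4}. Since $F$ is symmetric, for $f,g\in V$,
\[
\nu[g\,Gf]=(\nu\otimes\nu)[F\cdot(f\otimes g)],\qquad
\mu[g\,Gf]=(\nu\otimes\mu)[F\cdot(f\otimes g)]=B(X,f\otimes g).
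\]
The first expression is symmetric in $f$ and $g$. So is the second, because $B(X,f\otimes g-g\otimes f)=0$. Now
\[
B(T_GY,Y')=(\nu\otimes\mu)\big[Y'\cdot(G\otimes1-1\otimes G)Y\big].
\]
The right side is the tensor product of the forms $\nu[g\,Gf]$ and $\mu[gf]$, minus the tensor product of $\nu[gf]$ and $\mu[g\,Gf]$. Hence it is symmetric in $Y$ and $Y'$. Thus $T_G$ is self-adjoint for the inner product $B$ on $V^+$, and $\tr(T_G^2)\ge0$. By Lemma \ref{L4},
\begin{equation}\label{in1}
(\nu\otimes\nu)\big[\partial_z\big((z-w)X^2\big)\big]\le0 .
\end{equation}

Next we use the inversion $z\mapsto-1/z$. Put $f^\sharp(z)=z^lf(-1/z)$ for $f\in P_l$, where $l=m-1$ or $l=2m-1$. For polynomials in two variables, apply this in each variable. Define $\nu^\sharp,\mu^\sharp$ by $\nu^\sharp[f^\sharp]=\nu[f]$ and $\mu^\sharp[f^\sharp]=\mu[f]$. Direct calculation gives
\[
\big((z-w)XY\big)^\sharp=(z-w)X^\sharp Y^\sharp,\qquad
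\partial(f^\sharp)=\big(z^2f'-(2m-1)zf\big)^\sharp\quad(f\in P_{2m-1}).
\]
By the first identity, the triple $(\nu^\sharp,\mu^\sharp,X^\sharp)$ also satisfies the hypotheses of the lemma. By the second, \eqref{in1} for this triple reads
\[
(\nu\otimes\nu)\big[\big(z^2\partial_z-(2m-1)z\big)\big((z-w)X^2\big)\big]\le0 .
\]
It remains to add this to \eqref{in1}.
\end{proof}

\subsection{Proof of Theorem \ref{ALG}}

For $f\in P_{2m-1}$, put $\tilde f(\omega)=f(\tan\omega)\cos^{2m-1}\omega$, a homogeneous polynomial of odd degree in $\cos\omega$ and $\sin\omega$. Then
\[
\nu_0[f]=\int_{-\pi/2}^{\pi/2}\tilde f(\omega)\cos\omega\,d\omega,\qquad
\nu_1[f]=\int_{-\pi/2}^{\pi/2}\tilde f(\omega)\sin\omega\,d\omega,\qquad
\widetilde{\mathcal Lf}=\tilde f\,' .
\]
The function $\tilde f(\omega)\sin\omega$ has period $\pi$, so integration by parts gives $\nu_1\circ\mathcal L=-\nu_0$.

Let $X$ be a nonzero element of $V^+$ or of $V^-$. Then $X^2$ is symmetric, and
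\[
I(X):=\frac12(\nu_0\otimes\nu_0)\big[(z-w)^2X^2\big]>0 .
\]
Symmetrizing in $z$ and $w$, we get
\begin{align}
B_{\nu_1,\nu_0}(X,X)&=(\nu_0\otimes\nu_0)\big[z(z-w)X^2\big]=I(X),\label{I1}\\
(\nu_1\otimes\nu_1)\big[\mathcal L\big((z-w)X^2\big)\big]&=-(\nu_0\otimes\nu_0)\big[w(z-w)X^2\big]=I(X).\label{I2}
\end{align}
For $\varepsilon>0$, let $B^\varepsilon=B_{\nu_1,\,\mu+\varepsilon\nu_0}=B_{\nu_1,\mu}+\varepsilon B_{\nu_1,\nu_0}$. By the hypothesis and \eqref{I1}, $B^\varepsilon$ is positive definite on $V^+$. By Lemma \ref{L5} and \eqref{I2}, it is then nondegenerate on $V^-$. By \eqref{I1} it is positive definite on $V^-$ for large $\varepsilon$, and so, by continuity, for all $\varepsilon>0$. Letting $\varepsilon\to0$ proves the theorem. \qed

\section{Proof of Proposition \ref{KEY}}\label{S5}

\subsection{Splitting of the second variation}

Let $\lambda\in\cZ$, with spectral data $(\bt,\ba)$ and basis $(e_p)$ as in \eqref{data}. Consider the real vector space
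\[
\widehat E_\lambda:=\Big\{y\in H^1_0([0,1],\C^k);\ \int_0^1y\dot x^\T\text{ is Hermitian}\Big\}.
\]
It contains $E_\lambda$. We shall prove that $Q_\lambda\ge0$ on all of $\widehat E_\lambda$ when $\lambda\in\cD$. Write
\[
y=\sum_{p=1}^ka_py_pe_p,\qquad\dot y_p(s)=i\sum_{j\in\Z^*}u_{pj}\,e^{2\pi ijs},\qquad u_p=(u_{pj})_j\in\ell^2(\Z^*).
\]
By \eqref{diag},
\begin{equation}\label{Qu}
Q_\lambda(y)=Q(u):=\sum_pa_p^2\sum_j\Big(1-\frac{\theta_p}{j\pi}\Big)|u_{pj}|^2 .
\end{equation}
For $\alpha\in\R$, an integration by parts gives
\begin{equation}\label{kappa}
2\int_0^1y_p(s)\,e^{-i\alpha(2s-1)}ds=u_p\cdot\kappa(\alpha):=\sum_ju_{pj}\,\kappa_j(\alpha),\qquad
\kappa_j(\alpha):=\frac{\sin\alpha}{\alpha(\alpha-j\pi)} .
\end{equation}
The vector $\kappa(\alpha)\in\ell^2(\Z^*)$ is real and depends continuously on $\alpha$. By \eqref{kappa}, the vectors $\kappa(\alpha)$ are linearly independent for distinct values of $\alpha$.

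Since $\dot x$ is real, the matrix of $\int y\dot x^\T=\int y\dot x^*$ in the basis $(e_p)$ has the entries $\frac12a_pa_q\,u_p\cdot\kappa(\theta_q)$. Let $\mathcal H$ be the Hilbert space of \emph{real} families $u=(u_{pj})$, with $\|u\|^2=\sum a_p^2u_{pj}^2$, and set
\[
E^\pm:=\{u\in\mathcal H;\ u_p\cdot\kappa(\theta_q)=\pm\,u_q\cdot\kappa(\theta_p)\text{ for all }p,q\}.
\]
Then $y\in\widehat E_\lambda$ if and only if $u=u^++iu^-$ with $u^\pm\in E^\pm$. In that case $Q(u)=Q(u^+)+Q(u^-)$. It is therefore enough to prove that both numbers
\[
\fm^\pm:=\inf\{Q(u);\ u\in E^\pm,\ \|u\|=1\}
\]
are nonnegative.

The space $E^+$ is defined by the linearly independent equations with $p<q$, and $E^-$ by those with $p\le q$. Consequently the orthogonal projections onto $E^\pm$ depend continuously, in operator norm, on the vectors $\kappa(\theta_q)$. This yields the following stability property.
\begin{enumerate}
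\item[($*$)] The numbers $\fm^\pm$ vary continuously when the form $Q$ is perturbed in operator norm and the vectors $\kappa(\theta_1),\ldots,\kappa(\theta_k)$ are perturbed in $\ell^2$.
\end{enumerate}

\subsection{The symmetric part}

\begin{lemma}\label{L6}
If $\Exp\lambda\in\cZ$, then $Q$ is nondegenerate on $E^+$.
\end{lemma}

\begin{proof}
Let $u\in E^+$ be $Q$-orthogonal to $E^+$, and let $y$ be the corresponding function. There is a real antisymmetric matrix $(h_{pq})$ such that
\[
a_p^2\Big(1-\frac{\theta_p}{j\pi}\Big)u_{pj}=\sum_qh_{pq}\,\kappa_j(\theta_q)\qquad\text{for all }p,j .
\]
By \eqref{kappa}, this is the weak form of the equation
\[
a_p^2(\ddot y_p-2i\theta_p\dot y_p)=-2\sum_qh_{pq}\,e^{i\theta_q(2s-1)} .
\]
Since $h_{pp}=0$ and the $\theta_q$ are distinct, we get
\[
a_p^2\,\dot y_p=i\sum_q\sigma_{pq}\,e^{i\theta_q(2s-1)},\qquad
\sigma_{pq}=\frac{h_{pq}}{\theta_q-\theta_p}=\sigma_{qp}\in\R\quad(p\ne q),
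\]
for some constants $\sigma_{pp}$. As $u$ is real, $\dot y_p(1-s)=-\overline{\dot y_p(s)}$. Taking $s=1/2$ shows that $\sigma_{pp}$ is real too. Let $\Xi$ be the anti-Hermitian operator with the matrix $(i\sigma_{pq}/(a_pa_q))$ in the basis $(e_p)$. Then $\dot y=\Xi\dot x$, and so $y=\Xi x$.

Write $\Exp\lambda=(x_1,t_1)$. From $y(1)=0$ we have $\Xi x_1=0$. By \eqref{hor},
\[
\int_0^1y\dot x^\T=\Xi\Big(-t_1+\frac12x_1x_1^\T\Big)=-\Xi t_1 .
\]
This matrix is Hermitian, which means that $\Xi t_1=t_1\Xi$. So $\Xi$ annihilates every $t_1^jx_1$. These vectors span $\C^k$, hence $\Xi=0$ and $u=0$.
\end{proof}

\begin{lemma}\label{L7}
If $\lambda\in\cD$, then $\fm^+>0$.
\end{lemma}

\begin{proof}
For $0<s\le1$, let $\fm^+(s)$ be the number $\fm^+$ for the covector $s\lambda$. Up to a common factor in $Q$ and $\|\cdot\|^2$, it is obtained by replacing $\bt$ with $s\bt$. It is continuous in $s$ by ($*$), and positive for small $s$ by \eqref{Qu}. Suppose that $\fm^+(s)=0$. The form $Q(u)-\|u\|^2$ is weakly continuous. So a weak limit $u\in E^+$ of a minimizing sequence satisfies $Q(u)-\|u\|^2=-1$ and $\|u\|\le1$. Hence $u\neq0$ and $Q(u)\le0$. As $Q$ is nonnegative on $E^+$, the vector $u$ is $Q$-orthogonal to $E^+$. Since $\Exp(s\lambda)\in\cZ$, this contradicts Lemma \ref{L6}.
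\end{proof}

\subsection{Approximation by polynomials}

Let $n>k$ be odd, and use the notation of Section \ref{S4} with $m=n-1$. Put
\[
\omega_j=\frac{j\pi}n,\qquad z_j=\tan\omega_j\quad\Big(|j|<\frac n2\Big),\qquad
J_n=\Big\{j\in\Z^*;\ |j|<\frac n2\Big\}.
\]
For $f\in P_{2n-2}$, the function $f(\tan\omega)\cos^{2n-2}\omega$ is a trigonometric polynomial of degree less than $n$ in $2\omega$. Therefore
\begin{equation}\label{quad}
\nu_0[f]=\int_{-\pi/2}^{\pi/2}f(\tan\omega)\cos^{2n-2}\omega\,d\omega=\frac\pi n\sum_{|j|<n/2}f(z_j)\cos^{2n-2}\omega_j .
\end{equation}
We identify $f\in V=P_{n-2}$ with the vector $\hat f\in\R^{J_n}$ given by
\[
\hat f_j=(-1)^jz_jf(z_j)\cos^{n-1}\omega_j .
\]
The polynomial $\chi(z)=\big((1+iz)^n-(1-iz)^n\big)/(2i)$ has degree $n$ and the zeros $z_j$, with $\chi'(z_j)=(-1)^jn\cos^{2-n}\omega_j$. By \eqref{quad}, and by Lagrange interpolation of $zf(z)$, we have for $\alpha\in\R$
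\begin{equation}\label{disc}
\nu_1\Big[\Big(z-\frac\alpha n\Big)f^2\Big]=\frac\pi n\sum_{j\in J_n}(1-\alpha\rho^n_j)\hat f_j^{\,2},\qquad
f\Big(\frac\alpha n\Big)=n\sum_{j\in J_n}\hat f_j\,\kappa^n_j(\alpha),
\end{equation}
where
\[
\rho^n_j:=\frac1{n\tan\omega_j},\qquad
\kappa^n_j(\alpha):=\frac{\chi(\alpha/n)}{\alpha\,(\alpha\cos\omega_j-n\sin\omega_j)} .
\]
Put $\rho^n_j=\kappa^n_j=0$ for $j\in\Z^*\setminus J_n$.

For fixed $j$, we have $\rho^n_j\to1/(j\pi)$ as $n\to+\infty$. Since $|\rho^n_j|\le1/(|j|\pi)$, the convergence is uniform in $j$. Also $\chi(\alpha/n)\to\sin\alpha$ locally uniformly on $\C$. Hence the polynomials $\kappa^n_j$ converge to $\kappa_j$ locally uniformly, the maximum principle taking care of the points $0$ and $j\pi$. Finally $n|\sin\omega_j|\ge2|j|$ on $J_n$, so $|\kappa^n_j(\alpha)|\le C(\alpha)/|j|$ whenever $|j|\ge|\alpha|$. It follows that $\kappa^n(\alpha)\to\kappa(\alpha)$ in $\ell^2$ for every real $\alpha$.

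Define $Q_n$, $E^\pm_n\subseteq\mathcal H$ and $\fm^\pm_n$ in the same way as $Q$, $E^\pm$ and $\fm^\pm$, with $\rho^n_j$ in place of $1/(j\pi)$ and $\kappa^n$ in place of $\kappa$. By ($*$),
\begin{equation}\label{conv}
\fm^\pm_n\longrightarrow\fm^\pm\qquad\text{as }n\to+\infty .
\end{equation}

\begin{lemma}\label{L8}
Let $\alpha_p=\theta_p/n$ and $\mu_n[f]=\sum_pa_p^2f(\alpha_p)$. For each choice of sign, $\fm^\pm_n\ge0$ if and only if $B_{\nu_1,\mu_n}$ is nonnegative on $V^\pm$.
\end{lemma}

\begin{proof}
The coordinates $u_{pj}$ with $j\notin J_n$ do not enter the equations of $E^\pm_n$, and they contribute nonnegative terms to $Q_n$. So it suffices to test $Q_n$ on families $u_p=\hat f_p$, with $f_p\in V$. By \eqref{disc}, $\fm^\pm_n\ge0$ if and only if
\begin{equation}\label{tuple}
\sum_pa_p^2\,\nu_1\big[(z-\alpha_p)f_p^2\big]\ge0\qquad\text{whenever}\quad f_p(\alpha_q)=\pm f_q(\alpha_p)\text{ for all }p,q .
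\end{equation}
If $X\in V^\pm$, the polynomials $f_p=X(\cdot,\alpha_p)$ satisfy the condition in \eqref{tuple}, and the sum there is $B_{\nu_1,\mu_n}(X,X)$. Conversely, every family $(f_p)$ satisfying this condition arises in this way. Indeed, let $\ell_p\in P_{k-1}\subseteq V$ satisfy $\ell_p(\alpha_q)=\delta_{pq}$. Then
\[
X(z,w)=\sum_pf_p(z)\ell_p(w)\pm\sum_p\ell_p(z)f_p(w)-\sum_{p,q}f_p(\alpha_q)\,\ell_q(z)\ell_p(w)
\]
belongs to $V^\pm$, and $X(\cdot,\alpha_p)=f_p$.
\end{proof}

\subsection{End of the proof}

Let $\lambda\in\cD$. By Lemma \ref{L7} and \eqref{conv}, $\fm^+_n>0$ for all large odd $n$. By Lemma \ref{L8}, $B_{\nu_1,\mu_n}$ is then nonnegative on $V^+$. By Theorem \ref{ALG}, it is nonnegative on $V^-$, so $\fm^-_n\ge0$. Letting $n\to+\infty$, we obtain $\fm^-\ge0$. Thus $Q_\lambda$ is nonnegative on $\widehat E_\lambda$, and in particular on $E_\lambda$. This completes the proof of Proposition \ref{KEY}, and with it the proof of all the results of Section \ref{S2}. \qed

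\end{document}
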